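\documentclass[11pt,reqno]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{propositionA}{Proposition A}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb F}
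\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\id}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Nilpotency of $\omega$-Categorical Engel Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every $\omega$-categorical Engel Lie algebra is nilpotent.
This statement is known as the Wilson conjecture for Lie algebras.
It had been established for $n$-Engel algebras of characteristic $p\geq n$
(d'Elb\'ee--Traustason) and in some further cases, such as $n=4$, $p=3$
(d'Elb\'ee). Our proof places no restriction on $n$ or $p$.
It also needs less than $\omega$-categoricity: an Engel Lie ring is nilpotent
as soon as its automorphism group has finitely many orbits on quadruples.
\end{abstract}

\paragraph{Use of generative AI.}
This paper, including its proofs, was produced by Claude (Anthropic).
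It has not been refereed or formally verified.

\section{Introduction}
\label{sec:introduction}

A countable structure is $\omega$-categorical if its automorphism group has finitely many orbits on $k$-tuples for every $k$.
Whether such a structure must be nilpotent when it is locally nilpotent has been asked for rings, groups and Lie algebras.
For associative rings the answer is complete.
Cherlin proved that every $\omega$-categorical nilring is nilpotent~\cite{CherlinI,CherlinII}, answering a question of Baldwin and Rose~\cite{BaldwinRose}.
His argument requires finitely many orbits on $6$-tuples, and on triples in the commutative case; see~\cite{dE3}.
Wilson deduced that a solvable, locally nilpotent, $\omega$-categorical group is nilpotent, and conjectured that solvability can be omitted~\cite{Wilson}.

For Lie algebras the natural hypothesis is the Engel condition.
A Lie ring is \emph{Engel} if for all $x,y$ there is $n$ such that $[x,y,\ldots,y]=0$, with $n$ copies of $y$.
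It is \emph{$n$-Engel} if the same $n$ works for all $x,y$.
Zelmanov proved that $n$-Engel Lie algebras are locally nilpotent~\cite{Zelmanov90,Zelmanov91}, and that they are nilpotent if the characteristic is $0$ or is large compared with $n$~\cite{Zelmanov88}.
Nilpotency fails in small characteristic.
For every prime $p\geq5$, Razmyslov constructed a non-solvable $(p-2)$-Engel Lie algebra of characteristic $p$~\cite{Razmyslov71}.
The following conjecture was formulated by d'Elb\'ee~\cite{dE3,dE4}, who calls it the Wilson conjecture for Lie algebras.

\begin{conjecture}\label{conj:wilson}
For all $n$ and $p$, every $\omega$-categorical $n$-Engel Lie algebra over $\F_p$ is nilpotent.
\end{conjecture}

The first cases were obtained by d'Elb\'ee.
He treated $n=3$, $p=5$, assuming only finitely many orbits on quadruples~\cite{dE3}, and then $n=4$, $p=3$ and all solvable algebras~\cite{dE4}.
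With Davoust and Tindzogho Ntsiri, he proved the case $p>n$ under the additional assumption NIP~\cite{dEDT}.
The strongest result we know in the literature is due to d'Elb\'ee and Traustason, who proved the conjecture for $p\geq n$~\cite{dET}.
For a fixed prime $p$, this covers finitely many values of $n$.

Our result covers all of them.

\begin{maintheorem*}
Let $L$ be an Engel Lie ring. If $\Aut(L)$ has finitely many orbits on quadruples of elements of $L$, then $L$ is nilpotent.
In particular, Conjecture~\ref{conj:wilson} is true.
\end{maintheorem*}

There are two further consequences.
Cherlin's theorem holds for all associative nilrings with finitely many orbits on quadruples, and there are analogues for Leibniz and right-symmetric rings.
Also, a non-nilpotent variety of $n$-Engel Lie rings never has an $\omega$-categorical model companion.

The method shares the idea of bounded witnesses with the work of Ishida, Mizuno and Takeuchi on the model companion for groups of exponent $3$~\cite{IMT}.
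Their proof has two steps.
Membership in a normal closure has a witness of bounded size, and such a witness can be enclosed in a finite envelope that reflects the ambient group.
They prove the first step by a commutator calculation and deduce a model-theoretic conclusion.
We go in the opposite direction.
The finiteness of the number of orbits gives bounded witnesses for membership in a principal ideal $\id a$.
From them we construct a finite envelope $T$ of $a$ that controls the action of the whole ideal $\id a$ on a suitable module $V$:
\[
u\,\id a\subseteq uT\,U(L)\qquad\text{for every }u\in V,
\]
where $U(L)$ is the universal enveloping algebra.
The module $V$ is a nontrivial module satisfying a linearized Engel identity of least possible degree.
It need not be interpretable in $L$.
Since $T$ is finite, it acts nilpotently, and hence so does $\id a$.
This is Proposition A below, and it is the main new ingredient.

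Proposition A reduces the problem to a perfect algebra that is a sum of abelian ideals.
For $n<p$, d'Elb\'ee obtained such a reduction from a theorem of Kostrikin, which provides a nonzero abelian ideal~\cite{Kostrikin,dE4}.
That theorem fails for large $n$ (Example~\ref{ex:semiprime}).
After the reduction, we construct commuting square-zero operators whose images span the algebra.
Sums of the form $\sum c_{2i}c_{2i+1}$ then produce infinitely many orbits.
Similar sums are used in \cite[Section~5]{IMT} to show that envelopes can be arbitrarily large.

Several ingredients are borrowed.
The statement about commuting operators is essentially Cherlin's theorem for commutative rings.
Its use for operators, and the reduction to characteristically simple sections, are due to Wilson for groups and to d'Elb\'ee for Lie algebras~\cite{Wilson,dE4}.
Our commuting operators are symmetric analogues of the trace operators of Razmyslov and Zubrilin for Capelli identities~\cite{Razmyslov94,Zubrilin}.
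The exchange identity behind them is a linearized relative of an identity conjectured in~\cite{dE4}.
The case $n<p$ also leads to sums of abelian ideals, so this part of the argument may overlap with~\cite{dET}. We claim no priority for it, and we use nothing from that paper.
The idea of shortening an identity by passing to the stabilizer of a point was suggested by Ab\'ert's work on group laws~\cite{Abert}.

In Section~\ref{sec:preliminaries} we collect the background.
In Section~\ref{sec:main-results} we deduce the main theorem and its corollaries from Proposition A.
The finite envelopes are constructed in Section~\ref{sec:structure}.
Section~\ref{sec:examples} shows by examples where the hypothesis on orbits is needed.

\section{Preliminaries}
\label{sec:preliminaries}

A Lie ring is a Lie algebra over $\mathbb Z$, viewed as a structure in the language $\{+,-,0,[\,,]\}$.
Endomorphisms act on the right, and modules are right modules.

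\begin{notation}
Let $L$ be a Lie ring, $a\in L$, and $I$ an ideal of $L$.
\begin{enumerate}
\item Brackets are left-normed, and $Z(L)$ is the center of $L$.
\item $\gamma_1(I)=I$ and $\gamma_{k+1}(I)=[\gamma_k(I),I]$. These are ideals of $L$. A Lie monomial with at least $k$ entries in $I$ lies in $\gamma_k(I)$.
\item $\id a$ is the ideal generated by $a$.
\item $\id a_m$ is the additive subgroup generated by all $[a,y_1,\ldots,y_j]$ with $0\leq j\leq m$ and $y_i\in L$. Thus $\id a=\bigcup_m\id a_m$.
\item For sets $X,Y$ of vectors or operators, $XY$ is the additive subgroup generated by the products $xy$. For a set $Y$ of operators, $Y^k=Y\cdots Y$ with $k$ factors.
\item $s_n(x_1,\ldots,x_n)=\sum_{\sigma\in S_n}x_{\sigma(1)}\cdots x_{\sigma(n)}$.
\end{enumerate}
\end{notation}

\subsection{Model-theoretic background}

\begin{fact}[see \cite{Hodges}]\label{fact:model theory}
\begin{enumerate}
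\item If $M$ is a countable $\omega$-categorical structure, then $\Aut(M)$ has finitely many orbits on $k$-tuples for every $k$, and every finitely generated substructure of $M$ is finite.
\item Every structure has an elementary extension in which any two finite tuples of the same type are conjugate under an automorphism.
\end{enumerate}
\end{fact}

\begin{definition}
An action of a group $\Gamma$ on a set is \emph{$4$-finite} if it has finitely many orbits on quadruples.
If $\Gamma$ acts by automorphisms on a Lie ring $L\neq0$, then $L$ is \emph{$\Gamma$-simple} if its only $\Gamma$-invariant ideals are $0$ and $L$.
\end{definition}

A $4$-finite action has finitely many orbits on elements and on pairs.
If $\Gamma$ acts $4$-finitely on an abelian group, then it acts $4$-finitely on $V/W$ for all invariant subgroups $W\leq V$.

The next lemma provides the bounded witnesses.

\begin{lemma}\label{lemma:bounded}
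Let $\Gamma$ act $4$-finitely by automorphisms on an Engel Lie ring $L$.
Then every element of $L$ has finite additive order, and there are $e,m,c\geq1$ such that
\begin{enumerate}
\item $L$ is $e$-Engel,
\item $\id a=\id a_m$ for every $a\in L$,
\item $\gamma_k(\id a)=\gamma_c(\id a)$ for every $a\in L$ and every $k\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are only finitely many $\Gamma$-invariant binary relations on $L$.
Hence every monotone sequence of such relations is eventually constant.
For (1)--(3), apply this to the following relations between $a$ and $b$, indexed by $k$:
\[
[a,\underbrace{b,\ldots,b}_{k}]=0,\qquad b\in\id a_k,\qquad b\in\gamma_k(\id a).
\]
Applying it to the relations $b\in\{0,a,\ldots,ka\}$ shows that $a$ has finite order.
\end{proof}

\subsection{Commuting operators}

For $\omega$-categorical structures, the following lemma is a consequence of Cherlin's theorem~\cite{CherlinI}.
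We give a direct proof.

\begin{lemma}\label{lemma:commuting}
Let $\Gamma$ act $4$-finitely by automorphisms on an abelian group $V$.
Let $\cC\subseteq\End(V)$ be a set of pairwise commuting endomorphisms that is invariant under conjugation by $\Gamma$.
Suppose that there is $e\geq1$ with $c^e=0$ for all $c\in\cC$.
Then $V\cC^N=0$ for some $N$.
\end{lemma}

\begin{proof}
The case $e=1$ is trivial. Suppose that $e=2$.
Let $R$ be the commutative ring generated by $\cC$ and $1$.
Say that a quadruple $(v_0,v_1,v_2,v_3)$ in $V$ has property $P_j$ if there are $r_0,\ldots,r_j\in R$ such that
\[
v_0r_0=v_3,\qquad v_1r_{i-1}=v_2r_i\quad(1\leq i\leq j).
\]
Each $P_j$ is $\Gamma$-invariant, and $P_{j+1}$ implies $P_j$.
So there is $m\geq1$ such that $P_m$ and $P_{m+1}$ are equivalent.
We show that $N=2m+2$ works.

Let $v\in V$ and $c_0,\ldots,c_{2m+1}\in\cC$. Put
\[
a=\sum_{i=0}^mc_{2i}c_{2i+1},\qquad b=\sum_{i=1}^mc_{2i-1}c_{2i},\qquad
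x_j=\prod_{i\neq j}c_{2i+1},\qquad w_j=\prod_{i\neq j}c_{2i},
\]
where $0\leq j\leq m$ and the products are over $0\leq i\leq m$.
Since $c_i^2=0$, for $1\leq j\leq m$ we have
\[
ax_j=c_{2j}\prod_{i=0}^m c_{2i+1}=bx_{j-1},\qquad
bw_j=c_{2j-1}\prod_{i=0}^m c_{2i}=aw_{j-1}.
\]
Moreover, $bw_0=0$ and $ax_mw_m=c_0c_1\cdots c_{2m+1}$.

The elements $x_m,x_{m-1},\ldots,x_0$ show that $(v,va,vb,vx_m)$ has property $P_m$.
Hence it has property $P_{m+1}$, witnessed by some $r_0,\ldots,r_{m+1}$.
Then
\[
vc_0\cdots c_{2m+1}=var_0w_m=vbr_1w_m=var_1w_{m-1}=\cdots=var_mw_0=vbr_{m+1}w_0=0.
\]

Now let $e>2$ and argue by induction.
The elements of $\cD=\{c^{e-1}\mid c\in\cC\}$ have square zero.
So the series $V\supseteq V\cD\supseteq V\cD^2\supseteq\cdots$ reaches $0$.
Its terms are invariant under $\Gamma$ and $\cC$, and $c^{e-1}$ acts as zero on each factor for every $c\in\cC$.
The induction hypothesis applies to each factor.
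\end{proof}

\subsection{Lie-theoretic background}

We call a Lie algebra over $\F_p$ \emph{locally finite} if its finitely generated subalgebras are finite.

\begin{fact}[Zelmanov \cite{Zelmanov90,Zelmanov91}]\label{fact:zelmanov}
An $e$-Engel Lie algebra over $\F_p$ is locally nilpotent, and hence locally finite.
\end{fact}

\begin{fact}[see \cite{Jacobson}]\label{fact:classical}
Let $L$ be a Lie algebra over a field.
\begin{enumerate}
\item (Poincar\'e--Birkhoff--Witt) The ordered monomials in an ordered basis of $L$ form a basis of $U(L)$. In particular, $U(T)\subseteq U(L)$ for every subalgebra $T$.
\item (Engel) If every element of $L$ acts nilpotently on a finite-dimensional module $V$, then $VL^k=0$ for some $k$.
\end{enumerate}
\end{fact}

We also use the polarization formula.
If $g$ is additive in each of its $k$ arguments and $x_J=\sum_{i\in J}x_i$, then
\begin{equation}\label{eq:polarization}
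\sum_{\sigma\in S_k}g(x_{\sigma(1)},\ldots,x_{\sigma(k)})
=\sum_{J\subseteq\{1,\ldots,k\}}(-1)^{k-|J|}g(x_J,\ldots,x_J).
\end{equation}

The next lemma is a module version of the solvable case in~\cite{dE4}.

\begin{lemma}\label{lemma:solvable}
Let $L$ be a solvable Lie ring and let $V$ be an $L$-module on which $x^e=0$ for all $x\in L$.
Suppose that $\Gamma$ acts compatibly by automorphisms on $L$ and $V$, and that the action on $V$ is $4$-finite.
Then $VL^N=0$ for some $N$.
\end{lemma}

\begin{proof}
We use induction on the derived length, the case $L=0$ being trivial.
Let $A$ be the last nonzero term of the derived series.
It acts on $V$ by commuting operators, so the series $V\supseteq VA\supseteq VA^2\supseteq\cdots$ reaches $0$ by Lemma~\ref{lemma:commuting}.
Since $A$ is a $\Gamma$-invariant ideal, the terms are $\Gamma$-invariant submodules.
The factors are $L/A$-modules, and the induction hypothesis applies to them.
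\end{proof}

\section{Main results}
\label{sec:main-results}

Here we prove the main theorem, postponing only the proof of Proposition A.
We begin with the construction of commuting operators.

\begin{definition}
Let $L$ be a Lie ring and $k\geq1$.
\begin{enumerate}
\item A \emph{$k$-term} is a map $g(x_1,\ldots,x_k)$ given by an integer combination of Lie monomials in the variables $x_1,\ldots,x_k$ and in constants from $L$, where each variable occurs exactly once in each monomial.
\item A \emph{$k$-form} is a map $f(\bar x)=\sum_{\sigma\in S_k}g(x_{\sigma(1)},\ldots,x_{\sigma(k)})$, where $g$ is a $k$-term.
\item $\Sigma_k(L)$ is the set of finite sums of values of $k$-forms.
\end{enumerate}
\end{definition}

If $f$ is a $k$-form and $y\in L$, then $-f$ and $[f,y]$ are $k$-forms.
Hence $\Sigma_k(L)$ is an ideal, and it is invariant under $\Aut(L)$.
A value of a $(k+1)$-form is a sum of $k+1$ values of $k$-forms.
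Thus
\[
L=\Sigma_1(L)\supseteq\Sigma_2(L)\supseteq\cdots.
\]

\begin{lemma}\label{lemma:exchange}
Suppose that $\Sigma_{k+1}(L)=0$, and let $f,h$ be $k$-forms.
Then for all elements $x_i,y_i,z_i$ of $L$,
\begin{enumerate}
\item $[f(x_1,\ldots,x_k),h(y_1,\ldots,y_k)]=(-1)^k[f(y_1,\ldots,y_k),h(x_1,\ldots,x_k)]$,
\item with $\bar z=(z_1,\ldots,z_{k-1})$,
\[
\sum_{j=1}^kf(x_1,\ldots,x_{j-1},h(x_j,\bar z),x_{j+1},\ldots,x_k)=(-1)^{k-1}f(h(x_1,\ldots,x_k),\bar z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\leq l\leq k$ and let $g$ be a $(k+l)$-term.
Divide its positions into $A=\{1,\ldots,k\}$ and $B=\{k+1,\ldots,k+l\}$.
Fix $x_1,\ldots,x_k,y_1,\ldots,y_l\in L$.
For a $k$-element set $C\subseteq A\cup B$, let $G_C$ be the sum of the $k!\,l!$ values of $g$ obtained by arranging the $x_i$ in the positions of $C$ and the $y_i$ in the remaining positions.

\begin{claim}
$\sum_{C\supseteq B}G_C=(-1)^lG_A$.
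\end{claim}
Let $D\subseteq A\cup B$ with $|D|>k$.
Then $\sum_{C\subseteq D}G_C$ is the sum over all arrangements in which every $x_i$ is placed in $D$.
Group these arrangements according to which $y_i$ stands in each position outside $D$.
The sum over one group is a value of a $|D|$-form, so it is $0$.
Hence $\sum_{C\subseteq D}G_C=0$.
By inclusion and exclusion,
\[
\sum_{C\supseteq B}G_C=\sum_{J\subseteq B}(-1)^{|J|}\sum_{C\cap J=\emptyset}G_C.
\]
For $J\neq B$, the complement of $J$ has more than $k$ elements, so the inner sum is $0$.
For $J=B$, the inner sum is $G_A$. This proves the claim.

Let $f$ and $h$ be the symmetrizations of the $k$-terms $f_0$ and $h_0$.
For (1), take $l=k$ and $g(\bar u,\bar v)=[f_0(\bar u),h_0(\bar v)]$.
Then $G_A=[f(\bar x),h(\bar y)]$, and the left side of the claim is $G_B=[f(\bar y),h(\bar x)]$.

For (2), take $l=k-1$, $\bar y=\bar z$, and
\[
g(\bar u,\bar v)=\sum_{i=1}^kf_0(v_1,\ldots,v_{i-1},h_0(\bar u),v_i,\ldots,v_{k-1}).
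\]
Then $G_A=f(h(\bar x),\bar z)$.
The left side of the claim is the sum over the arrangements in which $A$ is occupied by $\bar z$ and exactly one $x_j$.
For fixed $j$, these arrangements give the $j$-th summand in (2).
\end{proof}

\begin{proposition}\label{proposition:centroid}
Let $L$ be a Lie ring with $[L,L]=L$ and $Z(L)=0$.
Suppose that $L$ is a sum of abelian ideals, and that $\Sigma_k(L)=L$ and $\Sigma_{k+1}(L)=0$ for some $k$.
Then there is a set $\cC\subseteq\End(L,+)$ such that
\begin{enumerate}
\item $\cC$ is invariant under conjugation by $\Aut(L)$,
\item the elements of $\cC$ commute pairwise and have square zero,
\item $L\cC=L$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a $1$-term $\varphi$ and a $k$-form $f$, put
\[
f^\varphi(x_1,\ldots,x_k)=\sum_{j=1}^kf(x_1,\ldots,\varphi(x_j),\ldots,x_k).
\]
This is again a $k$-form.

\begin{claim}\label{claim:transfer}
$[f^\varphi(\bar x),h(\bar y)]=[f(\bar x),h^\varphi(\bar y)]$ for all $k$-forms $f,h$.
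\end{claim}
In Lemma~\ref{lemma:exchange}(1), replace $y_j$ by $\varphi(y_j)$ and sum over $j$.
This gives $[f(\bar x),h^\varphi(\bar y)]=(-1)^k[f^\varphi(\bar y),h(\bar x)]$.
By the same lemma applied to $f^\varphi$ and $h$, the right side equals $[f^\varphi(\bar x),h(\bar y)]$.

\begin{claim}
There is a unique additive map $\tau_\varphi:L\to L$ with $f(\bar x)\tau_\varphi=f^\varphi(\bar x)$ for all $k$-forms $f$ and all $\bar x$.
\end{claim}
Every element of $L$ is a sum of values of $k$-forms.
Suppose that $\sum_if_i(\bar x_i)=0$.
By Claim~\ref{claim:transfer}, the element $\sum_if_i^\varphi(\bar x_i)$ commutes with every value of every $k$-form.
So it lies in $Z(L)=0$, and $\tau_\varphi$ is well defined.

\medskip
Since $[f,y]^\varphi=[f^\varphi,y]$ for $y\in L$, we have
\[
[x,y]\tau_\varphi=[x\tau_\varphi,y]=[x,y\tau_\varphi]\qquad(x,y\in L).
\]
Therefore $[x,y]\tau_\varphi\tau_\psi=[x\tau_\varphi,y\tau_\psi]=[x,y]\tau_\psi\tau_\varphi$.
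As $L=[L,L]$, the maps $\tau_\varphi$ commute.

Let $\cC$ consist of those $\tau_\varphi$ for which the image of $\varphi$ lies in an abelian ideal.
Then (1) is clear from the definition.
If $\varphi(L)$ lies in the abelian ideal $N$, then $L\tau_\varphi\subseteq N$.
Hence $[x,y]\tau_\varphi^2=[x\tau_\varphi,y\tau_\varphi]=0$, which proves (2).

For (3), note that $L=[L,L]$ is spanned by the elements $[h_1(\bar x),t]$, where $h_1$ is a $k$-form and $t$ lies in an abelian ideal.
So $L$ is spanned by the values of those $k$-forms $h$ whose image lies in an abelian ideal.
Since $L=\Sigma_k(L)$ and $k$-forms are additive in their first argument, $L$ is spanned by the elements $f(h(\bar x),\bar z)$, with $f$ a $k$-form and $h$ as above.
Put $\varphi(w)=h(w,\bar z)$. Then $\tau_\varphi\in\cC$, and Lemma~\ref{lemma:exchange}(2) says that
\[
f(h(\bar x),\bar z)=(-1)^{k-1}f(\bar x)\tau_\varphi.\qedhere
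\]
\end{proof}

The following statement involves no automorphisms. It is proved below as Proposition~\ref{proposition:quotient}.

\begin{propositionA}
Let $L\neq0$ be a locally finite $e$-Engel Lie algebra over $\F_p$.
Suppose that for each $a\in L$ there is $m$ with $\id a=\id a_m$.
Then there is an ideal $K\neq L$ such that every element of $L/K$ generates a nilpotent ideal.
\end{propositionA}

\begin{theorem}[Main theorem]\label{thm:main}
Let $L$ be an Engel Lie ring, and let $\Gamma$ act $4$-finitely on $L$ by automorphisms.
Then $L$ is nilpotent, of class less than the number of $\Gamma$-orbits on $L$.
\end{theorem}

\begin{proof}
We first treat the $\Gamma$-simple case.

\begin{claim}\label{claim:simple}
If $L$ is $\Gamma$-simple, then $L$ is abelian.
\end{claim}
Suppose not. Then $[L,L]=L$ and $Z(L)=0$.
Let $e,m,c$ be as in Lemma~\ref{lemma:bounded}.
By that lemma, the invariant ideal $\{x\mid px=0\}$ is nonzero for some prime $p$.
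So $L$ is an $e$-Engel Lie algebra over $\F_p$, and it is locally finite by Fact~\ref{fact:zelmanov}.

Let $K$ be given by Proposition A.
For each $a\in L$ we have $\gamma_k(\id a)\subseteq K$ for all large $k$, and hence $\gamma_c(\id a)\subseteq K$.
Thus $\sum_{a\in L}\gamma_c(\id a)$ is a proper $\Gamma$-invariant ideal.
It follows that
\begin{equation}\label{eq:strong}
\gamma_c(\id a)=0\qquad\text{for every }a\in L.
\end{equation}

For $a\neq0$, the last nonzero $\gamma_k(\id a)$ is an abelian ideal of $L$.
By $\Gamma$-simplicity, $L$ is the sum of its abelian ideals.
Next, if $g$ is a $c$-term, then $g(a,\ldots,a)\in\gamma_c(\id a)=0$ for all $a$.
So $\Sigma_c(L)=0$ by \eqref{eq:polarization}.
Each $\Sigma_k(L)$ is $0$ or $L$, so there is $k$ with $\Sigma_k(L)=L$ and $\Sigma_{k+1}(L)=0$.

Let $\cC$ be given by Proposition~\ref{proposition:centroid}.
Then $L\cC^N=L$ for every $N$.
By Lemma~\ref{lemma:commuting}, $L\cC^N=0$ for some $N$.
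This contradiction proves the claim.

\medskip
In general, consider chains $0=H_0\subsetneq H_1\subsetneq\cdots\subsetneq H_r=L$ of $\Gamma$-invariant subrings, each an ideal of the next.
There are finitely many invariant subsets of $L$, so we can choose $r$ maximal.
Then every factor is $\Gamma$-simple, and hence abelian by Claim~\ref{claim:simple}.
So $L$ is solvable.
It is $e$-Engel for some $e$ by Lemma~\ref{lemma:bounded}, and Lemma~\ref{lemma:solvable} applied to the adjoint module shows that it is nilpotent.

Finally, if $L$ has class $d$, then $\{0\}$ and the sets $\gamma_i(L)\setminus\gamma_{i+1}(L)$ for $1\leq i\leq d$ are disjoint, nonempty and invariant.
\end{proof}

\begin{corollary}\label{cor:wilson}
Every $\omega$-categorical Engel Lie ring is nilpotent.
More generally, an $n$-Engel Lie ring is nilpotent if its theory has only finitely many complete $4$-types over $\emptyset$.
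\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the countable model in the first case, and to the extension given by Fact~\ref{fact:model theory}(2) in the second.
Nilpotency of a given class is preserved by elementary equivalence.
\end{proof}

\begin{remark}
Zelmanov's theorem was used only to obtain local finiteness, which is automatic in an $\omega$-categorical structure.
So our proof of Conjecture~\ref{conj:wilson} does not depend on it.
\end{remark}

\begin{corollary}\label{cor:rings}
Let $A$ be a ring, not necessarily associative, such that $\Aut(A)$ acts $4$-finitely on $A$.
Suppose that the right multiplications $\rho_a:x\mapsto xa$ are nilpotent and form a Lie subring of $\End(A,+)$.
Then $\rho_{a_1}\cdots\rho_{a_N}=0$ for some $N$ and all $a_1,\ldots,a_N\in A$.
\end{corollary}

\begin{proof}
There are finitely many orbits on $A$, so there is $e$ with $\rho_a^e=0$ for all $a$.
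Hence $L=\{\rho_a\mid a\in A\}$ is $(2e-1)$-Engel.
The map $a\mapsto\rho_a$ is equivariant, so $\Aut(A)$ acts $4$-finitely on $L$.
By Theorem~\ref{thm:main}, $L$ is nilpotent.
Now apply Lemma~\ref{lemma:solvable} to the $L$-module $A$.
\end{proof}

The right multiplications form a Lie ring if $A$ is associative, right-symmetric or right Leibniz.
In particular, an associative nilring with finitely many orbits on quadruples is nilpotent.

\begin{corollary}
Let $\mathcal V$ be a non-nilpotent variety of $n$-Engel Lie rings.
Then the theory of each existentially closed member of $\mathcal V$ has infinitely many complete $4$-types.
In particular, if $\mathcal V$ has a model companion, then none of its completions is $\omega$-categorical.
\end{corollary}

\begin{proof}
Let $M$ be existentially closed in $\mathcal V$ and let $d\in\N$.
Choose $M'\in\mathcal V$ with $\gamma_d(M')\neq0$.
Since $M\subseteq M\times M'\in\mathcal V$, we have $\gamma_d(M)\neq0$.
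So $M$ is not nilpotent, and Corollary~\ref{cor:wilson} applies.
\end{proof}

\section{Structural analysis}
\label{sec:structure}

Throughout this section, $L$ is a nonabelian, locally finite, $e$-Engel Lie algebra over $\F_p$.
We write $U=U(L)$, and $U_j$ for the span of the products of at most $j$ elements of $L$, including the empty product.
All products of subspaces of $L$ are taken in $U$.

\begin{definition}
Let $T$ be a subalgebra of $L$ and $n\geq1$.
Let $I_n(T)$ be the two-sided ideal of $U(T)$ generated by the elements
\[
t^e,\qquad s_n(t_1,\ldots,t_n)\qquad(t,t_1,\ldots,t_n\in T).
\]
A $T$-module has \emph{degree at most $n$} if it is annihilated by $I_n(T)$.
\end{definition}

By \eqref{eq:polarization}, the adjoint module has degree at most $e$, and $L$ acts nontrivially on it.
We fix the least $n$ such that $L$ acts nontrivially on some module of degree at most $n$.
We also fix such a module $V$.
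Since $s_1(t)=t$, we have $n\geq2$.

The minimality of $n$ gives the finite envelopes.

\begin{lemma}\label{lemma:envelope}
Every finite subalgebra $S$ of $L$ is contained in a finite subalgebra $S^+$ such that $S$ acts trivially on every $S^+$-module of degree at most $n-1$.
\end{lemma}

\begin{proof}
The $L$-module $U/I_{n-1}(L)$ has degree at most $n-1$, so $L$ acts trivially on it.
Considering the image of $1$, we get $L\subseteq I_{n-1}(L)$.
Write each element of $S$ as a finite sum of products $rgr'$, where $r,r'$ are products of elements of $L$ and $g$ is one of the generators of $I_{n-1}(L)$.
Only finitely many elements of $L$ occur in these expressions.
Let $S^+$ be the subalgebra generated by them and by $S$.
It is finite, and $S\subseteq I_{n-1}(S^+)$ by Fact~\ref{fact:classical}(1).
\end{proof}

The next lemma moves an element of $S$ to the left past an arbitrary element of $L$, at the cost of enlarging $S$ to $S^+$.
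The envelope does not depend on the vector or on the element that is passed.

\begin{lemma}\label{lemma:one step}
Let $S$ be a finite subalgebra of $L$. Then $uLS\subseteq uS^+U$ for every $u\in V$.
\end{lemma}

\begin{proof}
Put $T=S^+$ and
\[
X=uT\,U(T),\qquad W_0=XL,\qquad W_1=W_0+uL.
\]
For $w\in V$, $y\in L$ and $t\in T$, we have
\[
(wy)t=(wt)y+w[y,t].
\]
Since $XT\subseteq X$ and $uT\subseteq X$, both $W_0$ and $W_1$ are $T$-submodules of $V$.

\begin{claim}
The $T$-module $W_1/W_0$ has degree at most $n-1$.
\end{claim}
The elements $t^e$ act as zero on $V$, and hence on $W_1/W_0$.
Let $y\in L$ and $t_1,\ldots,t_{n-1}\in T$.
We have $u\,s_n(y,t_1,\ldots,t_{n-1})=0$.
The monomials beginning with $y$ contribute $uy\,s_{n-1}(t_1,\ldots,t_{n-1})$.
Every other monomial begins with some $t_i$, so its contribution lies in $Xy\,U(T)\subseteq W_0$.
Hence
\[
uy\,s_{n-1}(t_1,\ldots,t_{n-1})\in W_0.
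\]
The images of the vectors $uy$ span $W_1/W_0$, and the claim follows.

\medskip
By Lemma~\ref{lemma:envelope}, $S$ acts trivially on $W_1/W_0$.
Therefore $uLS\subseteq W_0\subseteq uTU$.
\end{proof}

A bound on the witnesses for an ideal bounds the number of times we have to take an envelope.

\begin{lemma}\label{lemma:ideal}
Let $a\in L$ and suppose that $\id a=\id a_m$.
Then there is a finite subalgebra $T$ of $L$ such that $u\id a\subseteq uTU$ for every $u\in V$.
\end{lemma}

\begin{proof}
Put $T_0=\F_pa$ and $T_{i+1}=T_i^+$.
We show by induction on $j$ that
\[
uU_jT_i\subseteq uT_{i+j}U\qquad(u\in V,\ i\geq0).
\]
This is trivial for $j=0$.
For the induction step, apply Lemma~\ref{lemma:one step} to the vectors in $uU_j$. We obtain
\[
uU_{j+1}T_i=uT_i+uU_jLT_i\subseteq uT_i+uU_jT_{i+1}U\subseteq uT_{i+j+1}U.
\]
Expanding the brackets in $U$ shows that $[a,y_1,\ldots,y_j]\in U_jaU$.
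Hence $\id a\subseteq U_mT_0U$, and $T=T_m$ has the required property.
\end{proof}

\begin{lemma}\label{lemma:nilpotent action}
If $\id a=\id a_m$ for some $m$, then $V\id a^k=0$ for some $k$.
\end{lemma}

\begin{proof}
Put $I=\id a$, and let $T$ be given by Lemma~\ref{lemma:ideal}.
Since $I$ is an ideal of $L$, we have $UI\subseteq IU$.
We claim that
\[
uI^k\subseteq uT^kU\qquad(u\in V,\ k\geq1).
\]
The case $k=1$ is Lemma~\ref{lemma:ideal}.
If the claim holds for $k$, then that lemma, applied to the vectors in $uT^k$, gives
\[
uI^{k+1}\subseteq uT^kUI\subseteq uT^kIU\subseteq uT^{k+1}U.
\]

Let $B$ be the quotient of $U(T)$ by the two-sided ideal generated by $\{t^e\mid t\in T\}$.
By Fact~\ref{fact:classical}(1), $B$ is finite-dimensional.
Each element of $T$ acts nilpotently on $B$ by right multiplication.
By Fact~\ref{fact:classical}(2), the image of $T^k$ in $B$ is $0$ for some $k$.
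The action of $U(T)$ on $V$ factors through $B$, so $VT^k=0$.
Hence $VI^k=0$.
\end{proof}

\begin{proposition}\label{proposition:quotient}
Proposition A holds.
\end{proposition}

\begin{proof}
If the algebra is abelian, take $K=0$.
Otherwise we are in the setting of this section.
Let $K=\{x\in L\mid Vx=0\}$.
This is an ideal, and $K\neq L$ by the choice of $V$.
Given $a\in L$, choose $k$ as in Lemma~\ref{lemma:nilpotent action}.
In $U$ we have $\gamma_k(\id a)\subseteq\id a^k$, and hence $\gamma_k(\id a)\subseteq K$.
\end{proof}

\section{Examples}
\label{sec:examples}

The hypothesis on orbits enters the proof of Claim~\ref{claim:simple} twice.
It is used first to obtain \eqref{eq:strong}, and then to apply Lemma~\ref{lemma:commuting}.
We show that neither use can be replaced by the Engel identity alone.
Both examples are built from standard constructions.

Let $p$ be odd and let $S=\mathfrak{sl}_2(\F_p)$, with basis $x_+,h,x_-$ satisfying $[h,x_\pm]=\pm2x_\pm$ and $[x_+,x_-]=h$.
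Suppose that $E$ is a commutative $\F_p$-algebra in which $f^p=0$ for all $f$.
Then any $r$ elements of $E$ generate an ideal whose $(r(p-1)+1)$-th power is zero.

\begin{example}
For $r\in\N$, let $E_r$ be the augmentation ideal of
\[
\F_p[c_w\mid w\in\{0,1\}^r]/(c_w^2).
\]
Embed $E_r$ in $E_{r+1}$ by $c_w\mapsto c_{w0}c_{w1}$, and let $E=\bigcup_rE_r$.
Then $E^2=E\neq0$, and $f^p=0$ for all $f\in E$.
The Lie algebra $L=S\otimes E$ is nonzero and perfect.
Every element of $L$ lies in $S\otimes J$ for an ideal $J$ generated by three elements.
Hence $L$ satisfies \eqref{eq:strong} with $c=3p-2$, and in particular it is $c$-Engel.
So \eqref{eq:strong} does not imply nilpotency.
\end{example}

The second example shows that \eqref{eq:strong} can fail for every nonzero element of an Engel algebra.

\begin{example}\label{ex:semiprime}
Let $E$ be the augmentation ideal of
\[
\F_p[c_F\mid F\subseteq\N\text{ finite}]/(c_F^p).
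\]
For $i\in\N$, let $\partial_i$ be the derivation that sends $c_F$ to $c_{F\cup\{i\}}$ if $i\notin F$, and to $0$ otherwise.
These derivations commute.
The derivation $\partial_i^p$ kills the generators, so it is zero.
Hence $\partial^p=0$ for every $\partial$ in the span $D$ of the $\partial_i$.
Put $L=(S\otimes E)\rtimes D$.
\end{example}

\begin{proposition}
The algebra $L$ of Example~\ref{ex:semiprime} is $e$-Engel for some $e$, and it has no nonzero abelian ideal.
\end{proposition}

\begin{proof}
An element of $L$ acts on $S\otimes E$ as $Y+\partial$, with $Y\in\End(S)\otimes E$ and $\partial\in D$.
By Jacobson's formula~\cite[Chapter~V]{Jacobson}, $(Y+\partial)^p-Y^p-\partial^p$ is a linear combination of commutators of length $p$ in $Y$ and $\partial$.
Hence $(Y+\partial)^p$ is a $3\times3$ matrix over $E$, and its $(9p-8)$-th power is zero.
Since $[L,L]\subseteq S\otimes E$, the algebra $L$ satisfies an Engel identity.

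Let $N$ be a nonzero ideal.
If $y+\partial\in N$ with $y\in S\otimes E$ and $\partial\neq0$, then $[h\otimes c_\emptyset,y+\partial]\neq0$, as one sees from its part of degree $1$.
So $N$ contains a nonzero element of $S\otimes E$.
Bracket it at most twice with elements $x_+\otimes c$, each time using a generator $c$ that has not occurred before.
This gives $x_+\otimes f\in N$ for some $f\neq0$.

Let $d$ be the degree of $f$.
Choose distinct $i_1,\ldots,i_d$ outside all sets $F$ such that $c_F$ occurs in $f$.
Let $f'$ be the result of applying $\partial_{i_1},\ldots,\partial_{i_d}$ to $f$.
Then $x_+\otimes f'\in N$.

\begin{claim}
$ff'\neq0$.
\end{claim}
Call $c_F$ \emph{new} if $F$ meets $\{i_1,\ldots,i_d\}$, and grade $E$ by the degree in the new generators.
Let $f''$ be the component of $f'$ of degree $d$.
It arises from the monomials of $f$ of degree $d$, by applying each derivation to a different factor.
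A monomial $\prod c_F^{\alpha_F}$ yields monomials $\prod_jc_{F_j\cup\{i_j\}}$, each with coefficient $\prod\alpha_F!\neq0$, and each of them determines the original monomial.
So $f''\neq0$.
Since $f''$ involves only new generators and $f$ involves none, $ff''\neq0$.
This is the component of $ff'$ of degree $d$, and the claim follows.

\medskip
Let $c$ be a generator occurring in neither $f$ nor $f'$.
Then $h\otimes fc=[x_+\otimes f,x_-\otimes c]\in N$, and $[h\otimes fc,x_+\otimes f']=2x_+\otimes cff'\neq0$.
So $N$ is not abelian.
\end{proof}

Thus Kostrikin's theorem on abelian ideals does not extend to all Engel degrees.
In the proof of Theorem~\ref{thm:main}, its place is taken by bounded witnesses and finite envelopes.

\end{document}
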